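\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title{An Additive Ehrhard Inequality for Stable and Other Radial Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 52A40, 60E07, 35K59}
\keywords{Ehrhard inequality; Minkowski sums; stable distributions; radial measures; maximum principle}

\begin{document}

\begin{abstract}
Ehrhard's inequality for convex combinations fails for all isotropic stable laws except the Gaussian and Cauchy laws. We prove that its version for Minkowski sums,
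$F^{-1}(\mu(A+B))\ge F^{-1}(\mu(A))+F^{-1}(\mu(B))$, where $F$ is the marginal distribution function, holds for all Borel sets and every index $0<\alpha\le1$. It fails for $1<\alpha<2$. For the densities $ce^{-|x|^p}$ in dimension at least two it holds exactly when $0<p\le2$. Parallel half-spaces give equality. The positive results follow from one criterion for a general combination $aA+bB$: a scale function attached to the density should map triangles to triangles. This criterion is also necessary if the inequality is required for all powers and sections of the density.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\gamma_n$ be the standard Gaussian measure and $\Phi$ the normal distribution function. For $a+b=1$, the inequality
\[
 \Phi^{-1}(\gamma_n(aA+bB))\ge a\,\Phi^{-1}(\gamma_n(A))+b\,\Phi^{-1}(\gamma_n(B))
\]
is due to Ehrhard \cite{Ehrhard} for convex sets, to Lata{\l}a \cite{Latala} when one set is convex, and to Borell \cite{Borell03} for Borel sets. Borell \cite{Borell08} then found all admissible coefficients $a,b>0$. They are given by $|a-b|\le1\le a+b$ for Borel sets and by $a+b\ge1$ for convex sets. Parallel half-spaces give equality, so they minimize the measure of $aA+bB$ when the measures of $A$ and $B$ are prescribed.

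\smallskip

The search for an analogue among stable laws was taken up by Byczkowski and \.Zak \cite{BZ}. For convex sets and $a+b=1$, Huang, Tang and Wang \cite{HTW} proved the inequality for the Cauchy and Student measures. Byczkowski, Ma{\l}ecki and \.Zak \cite{BMZ} extended it to a class of radial densities. They also showed that it fails for every isotropic stable law of index other than $1$ and $2$. On the line, Ivanisvili \cite{Ivanisvili} proved that a functional form of the inequality singles out the Gaussian among smooth even densities with a finite fifth moment.

\smallskip

We show that much of this rigidity comes from the choice $a+b=1$. For the plain Minkowski sum $A+B$, half-spaces are extremal among all Borel sets for a far larger class of measures. This class contains all isotropic stable laws of index $\alpha\le1$ and the densities $ce^{-|x|^p}$ with $p\le2$. To our knowledge, no inequality of this kind was known for a stable law of index $\alpha<1$, or for the density $ce^{-|x|}$.

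Our notation follows \cite{BMZ}. A \emph{profile} is a function $\varphi\in C^3((0,\infty))$ with $\varphi>0$, $\varphi'<0$ and $Z_\varphi=\int_{\R^n}\varphi(|x|^2)\dd x<\infty$. It may be unbounded near $0$. We write $\mu$ for the probability measure with density $Z_\varphi^{-1}\varphi(|x|^2)$, $F$ for the distribution function of its first coordinate, and $\Psi=F^{-1}$, with $\Psi(1)=+\infty$. For $a,b>0$ we study the inequality
\begin{equation}\label{eq:E}\tag{$\mathrm E_{a,b}$}
 \Psi(\mu(aA+bB))\ge a\,\Psi(\mu(A))+b\,\Psi(\mu(B)).
\end{equation}
Unless we restrict it to convex sets, \eqref{eq:E} is required for all Borel sets $A,B\subseteq\R^n$ of positive measure. The set $aA+bB$ is analytic and hence Lebesgue measurable. The half-spaces $\{x_1\le s\}$ and $\{x_1\le t\}$ always give equality.

\subsection{A sufficient criterion on the scale function}

Put
\[
 w(s)=-\frac{\varphi(s)}{2\varphi'(s)},\qquad \sigma(r)=\sqrt{w(r^2)}\qquad(r,s>0).
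\]
The function $w$ is the one used in \cite{BMZ}. We call $\sigma$ the \emph{scale function}; for a Gaussian measure it is the standard deviation. A triple of nonnegative numbers is \emph{triangular} if each of them is at most the sum of the other two. It is \emph{degenerate} if one of them equals that sum. Our criterion is the following condition on positive numbers $r_1,r_2,r_3$:
\begin{equation}\label{eq:T}\tag{$\mathrm T_{a,b}$}
 (ar_1,\,br_2,\,r_3)\text{ triangular}\quad\Longrightarrow\quad
 (a\sigma(r_1),\,b\sigma(r_2),\,\sigma(r_3))\text{ triangular}.
\end{equation}

\begin{theorem}[Triangle criterion]\label{thm:main}
Let $n\ge1$ and $a,b>0$. If the scale function of a profile satisfies \eqref{eq:T}, then $\mu$ satisfies \eqref{eq:E} for all Borel sets of positive measure.
\end{theorem}

For $a=b=1$ the criterion is easy to meet.

\begin{corollary}[Additive Ehrhard inequality]\label{cor:additive}
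The inequality
\begin{equation}\label{eq:add}
 \Psi(\mu(A+B))\ge\Psi(\mu(A))+\Psi(\mu(B))
\end{equation}
holds for all Borel sets of positive measure in each of the following cases.
\begin{enumerate}
\item[(i)] $w'(s)\ge0$ and $w(s)-sw'(s)\ge0$ for all $s>0$.
\item[(ii)] $\sup w\le4\inf w$.
\item[(iii)] $\mu$ is the law of $YG$, where $G\sim\gamma_n$, $Y>0$ is independent of $G$, and $\log Y$ has a log-concave density.
\end{enumerate}
\end{corollary}

The sufficient condition of \cite{BMZ} for convex sets and $a+b=1$ consists of (i) together with $w''\ge0$. That extra hypothesis forces $w$ to be constant or to grow linearly, so it allows only Gaussian measures and power-law tails. Corollary~\ref{cor:additive} has no such restriction. The theorem of \cite{BMZ} is itself a special case of Theorem~\ref{thm:main}; see Remark~\ref{rem:BMZ}.

\subsection{Necessity of the criterion}

Replacing $\varphi$ by a power $\varphi^\beta$ multiplies $\sigma$ by a constant and so does not affect \eqref{eq:T}. This indicates the form that a converse should take. For a bounded profile, $\beta\ge1$ and $y\in\R$, let $\mu_{\beta,y}$ be the measure with profile $s\mapsto\varphi(y^2+s)^\beta$, and let $\Psi_{\beta,y}$ be its inverse marginal distribution function. Thus $\mu_{\beta,y}$ is a normalized hyperplane section of the function $\varphi(|z|^2)^\beta$ on $\R^{n+1}$.

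\begin{theorem}[Exactness of the criterion]\label{thm:converse}
Let $n\ge2$ and $a,b>0$, and let $\varphi$ be a bounded profile. Consider the following statements.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:T} holds.
\item[(ii)] For all $\beta\ge1$, all $y_1,y_2\in\R$ and all Borel sets $A,B$ of positive measure, with $y_3=ay_1+by_2$,
\[
 \Psi_{\beta,y_3}(\mu_{\beta,y_3}(aA+bB))\ge a\,\Psi_{\beta,y_1}(\mu_{\beta,y_1}(A))+b\,\Psi_{\beta,y_2}(\mu_{\beta,y_2}(B)).
\]
\item[(iii)] For every $\beta\ge1$, the measure with profile $\varphi^\beta$ satisfies \eqref{eq:E}.
\end{enumerate}
Then \textup{(i)} and \textup{(ii)} are equivalent, and they imply \textup{(iii)}. Statement \textup{(iii)} implies \eqref{eq:T} for all degenerate triples $(ar_1,br_2,r_3)$. If $w$ is nondecreasing, all three statements are equivalent.
\end{theorem}

For example, if $w$ is nondecreasing, then \eqref{eq:add} holds for all powers of the density if and only if $\sigma$ is subadditive. We do not claim that \eqref{eq:T} is necessary for one fixed measure, and we do not obtain a characterization in that generality. For the two families below we do obtain complete answers.

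\subsection{Sharp parameter classifications}

\begin{theorem}[Isotropic stable laws]\label{thm:stable}
Let $n\ge2$ and $0<\alpha\le2$, and let $\mu$ have characteristic function $e^{-|\xi|^\alpha}$. The pairs $a,b>0$ for which \eqref{eq:E} holds are exactly the following.
\begin{center}
\begin{tabular}{lll}
\toprule
Index & All Borel sets & All convex sets\\
\midrule
$0<\alpha<1$ & $a=b=1$ & $a\ge1$ and $b\ge1$\\
$\alpha=1$ or $\alpha=2$ & $|a-b|\le1\le a+b$ & $a+b\ge1$\\
$1<\alpha<2$ & none & none\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The main assertion is the first row: for $\alpha<1$, exactly one inequality of Ehrhard's type holds for all Borel sets. The case $\alpha=2$ is Borell's theorem, and the case of convex sets with $a+b=1$ was settled in \cite{HTW,BMZ}.

\begin{corollary}[Exponential power laws]\label{cor:power}
Let $n\ge2$ and $p>0$, and let $\mu$ have density $ce^{-|x|^p}$. Then \eqref{eq:E} holds for all Borel sets if and only if either $p<2$ and $a=b=1$, or $p=2$ and $|a-b|\le1\le a+b$.
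\end{corollary}

\subsection{Method and organization}

We write $\mu$ as a marginal of a radial measure on $\R^{n+2}$ and approximate the lifted sets by regions below graphs. These graphs are then moved by a quasilinear parabolic equation in divergence form. The equation conserves the measure below a graph, up to a small boundary loss, and makes the graph flat. Its diffusion coefficient is $\sigma^2$. Under \eqref{eq:T}, a maximum principle shows that it also preserves Minkowski inclusions. The function $\Psi$ enters only when the final horizontal half-spaces are compared.

The use of a three-point maximum principle for Ehrhard's inequality is due to Borell \cite{Borell03,Borell08}, and it goes back to the concavity principles of Korevaar \cite{Korevaar} and Kennington \cite{Kennington}. The role of the triangle inequality in the Gaussian case was explained by Barthe and Huet \cite{BH}. Those Gaussian proofs use the linear heat equation. Here the diffusion coefficient depends on the height of the graph as well as on the base point; it is a Stein kernel, in the sense of \cite{LNP}, of the lifted measure. Our necessary conditions build on two tests from \cite{BMZ}, with cones and with slabs, to which we add their complements.

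Section~\ref{sec:flow} studies the flow, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} proves Corollary~\ref{cor:additive} and gives examples. Section~\ref{sec:necessary} proves Theorem~\ref{thm:converse} and Corollary~\ref{cor:power}. Stable laws are treated in Section~\ref{sec:stable}.

\section{A measure-preserving flow of graphs}\label{sec:flow}

In this section all profiles are \emph{regular}: they extend to $C^3$ functions on $[0,\infty)$ with $\varphi'(0)<0$. Then $w$ is positive and of class $C^2$ on $[0,\infty)$.

\subsection{Lifting the measure}

For $z=(x,h)\in\R^{n+1}\times\R$, set
\[
 g(z)=-\frac{\varphi'(|z|^2)}{\pi Z_\varphi},\qquad k(z)=\frac{\varphi(|z|^2)}{2\pi Z_\varphi}.
\]
These functions are positive, and
\begin{equation}\label{eq:stein}
 k(z)=w(|z|^2)\,g(z),\qquad \nabla k(z)=-z\,g(z).
\end{equation}
Since $\varphi$ decreases to $0$, polar coordinates give $\int_{\R^2}-\varphi'(s+|u|^2)\dd u=\pi\varphi(s)$. Hence $g$ is the density of a rotationally invariant probability measure $\widetilde\mu$ on $\R^{n+2}$ whose marginal on the first $n$ coordinates is $\mu$. In particular, the coordinate $h$ has distribution function $F$.

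For a Borel function $f$ on $\R^{n+1}$, the measure below its graph is
\[
 \mathcal M(f)=\int_{\R^{n+1}}\mathcal G(x,f(x))\dd x,\qquad \mathcal G(x,v)=\int_{-\infty}^vg(x,h)\dd h.
\]
For a constant function $c$ we have $\mathcal M(c)=F(c)$.

\subsection{The flow}

Fix $M>0$. A \emph{datum} is a smooth function $f:\R^{n+1}\to[-2M,M]$ which equals $-2M$ outside a compact set. Let $B_R$ be an open centered ball in $\R^{n+1}$ containing this compact set. On $B_R$ we consider the problem
\begin{equation}\label{eq:flow}
 g(x,v)\,\partial_tv=\dv\bigl(k(x,v)\nabla v\bigr),\qquad v(0,\cdot)=f,\qquad v=-2M\ \text{ on }\partial B_R.
\end{equation}
By \eqref{eq:stein}, the equation can also be written as
\begin{equation}\label{eq:flow2}
 \partial_tv=w(|x|^2+v^2)\,\Delta v-x\cdot\nabla v-v\,|\nabla v|^2.
\end{equation}
The profile does not appear in the last two terms, which are linear in $(x,v)$ when $\nabla v$ is fixed.

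\begin{lemma}\label{lem:existence}
For every $T>0$, problem \eqref{eq:flow} has a solution $v\in C^{2,1}([0,T]\times\overline{B_R})$, with two continuous derivatives in $x$ and one in $t$. It satisfies $-2M\le v\le M$.
\end{lemma}

\begin{proof}
We use the classical existence theorem for quasilinear Dirichlet problems \cite[Chapter~V, Theorem~6.1]{LSU}. It applies to equations $\partial_tv=\dv\mathbf a(x,v,\nabla v)-a_0(x,v,\nabla v)$ with H\"older continuous $a_0$ and $\nabla\mathbf a$, and with smooth compatible data. It requires a sign condition at $\nabla v=0$ which bounds $|v|$, and, for bounded $v$, uniform ellipticity and at most quadratic growth in the gradient. In our case
\[
 \mathbf a(x,v,p)=w\,p,\qquad a_0(x,v,p)=(1+2w')\,(x+vp)\cdot p,
\]
with $w,w'$ evaluated at $|x|^2+v^2$. Both $\mathbf a$ and $a_0$ vanish at $p=0$. For bounded $x$ and $v$, the coefficient $w$ lies between two positive constants, and the growth conditions hold. The data are compatible because $f$ is constant near $\partial B_R$. Finally, \eqref{eq:flow2} can be read as a linear equation for $v$ with bounded coefficients and no zeroth-order term. The maximum principle gives the bounds.
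\end{proof}

\begin{lemma}[Energy and mass]\label{lem:energy}
Let $\chi_R(x)=\min\{1,\,2-2|x|/R\}$ on $B_R$. The solution satisfies
\begin{equation}\label{eq:energy}
 \int_0^T\!\!\int_{B_R}k(x,v)\,|\nabla v|^2\dd x\dd t\le3M
\end{equation}
and, for $0\le t\le T$,
\begin{equation}\label{eq:mass}
 \left|\int_{B_R}\chi_R\,\mathcal G(x,v(t,x))\dd x-\int_{B_R}\chi_R\,\mathcal G(x,f(x))\dd x\right|\le\sqrt{\frac{6Mt}{R}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma(x,v)=\int_{-2M}^v(h+2M)\,g(x,h)\dd h$. Since $g$ is a probability density, $\int_{B_R}\Gamma(x,v)\dd x$ lies in $[0,3M]$. The function $v+2M$ vanishes on $\partial B_R$, so
\[
 \frac{\dd}{\dd t}\int_{B_R}\Gamma(x,v)\dd x=\int_{B_R}(v+2M)\dv(k\nabla v)\dd x=-\int_{B_R}k\,|\nabla v|^2\dd x.
\]
This proves \eqref{eq:energy}. In the same way,
\begin{equation}\label{eq:leak}
 \frac{\dd}{\dd t}\int_{B_R}\chi_R\,\mathcal G(x,v)\dd x=-\int_{B_R}k\,\nabla v\cdot\nabla\chi_R\dd x.
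\end{equation}
We have $k(x,v)\le k(x,0)$ and $|\nabla\chi_R|\le2/R$. Moreover,
\[
 \int_{B_R}k(x,0)\dd x=\frac{|\mathbb S^n|}{2\pi Z_\varphi}\int_0^Rr^n\varphi(r^2)\dd r\le\frac{|\mathbb S^n|}{2\pi|\mathbb S^{n-1}|}\,R\le\frac R2.
\]
Thus $\int_{B_R}k|\nabla\chi_R|^2\dd x\le2/R$. Integrate \eqref{eq:leak} in time and apply the Cauchy--Schwarz inequality and \eqref{eq:energy} to obtain \eqref{eq:mass}.
\end{proof}

\subsection{The three-point comparison}

Now take three regular profiles, and mark the objects attached to them by $i=1,2,3$. We assume that, for $r_1,r_2,r_3\ge0$,
\begin{equation}\label{eq:T3}
 (r_1,r_2,r_3)\text{ triangular}\quad\Longrightarrow\quad(\sigma_1(r_1),\sigma_2(r_2),\sigma_3(r_3))\text{ triangular}.
\end{equation}
Let $f_1,f_2,f_3$ be data, with the same $M$, such that
\begin{equation}\label{eq:constraint}
 f_1(x_1)+f_2(x_2)+f_3(x_3)\le0\qquad\text{whenever }x_1+x_2+x_3=0.
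\end{equation}
Here and in the next two proofs, $x_1,x_2,x_3$ denote points of $\R^{n+1}$. Let $v_i$ solve \eqref{eq:flow} for the profile $\varphi_i$ and the datum $f_i$, on a common ball $B_R$.

\begin{lemma}\label{lem:comparison}
If $0\le t\le T$, $x_i\in\overline{B_R}$ and $x_1+x_2+x_3=0$, then $\sum_iv_i(t,x_i)\le0$.
\end{lemma}

\begin{proof}
Let $C=\sum_iv_i(t,x_i)$, considered on the compact set of such $(t,x_1,x_2,x_3)$. Let $L$ be the product of $\sup|\Delta v_3|$ and a Lipschitz constant of $h\mapsto w_3(|x|^2+h^2)$ valid for $|x|\le R$ and $|h|\le4M$. Suppose that $e^{-(L+1)t}C$ has a positive maximum. We evaluate everything at a maximum point and write $\delta>0$ for the value of $C$ there.

By \eqref{eq:constraint}, $t>0$. If some $x_i$ were on $\partial B_R$, we would have $C\le-2M+M+M=0$. Hence all three points are interior. The conditions for a maximum give
\begin{equation}\label{eq:max}
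 \partial_tC\ge(L+1)\delta,\qquad \nabla v_1=\nabla v_2=\nabla v_3=:p,
\end{equation}
and
\begin{equation}\label{eq:hessian}
 \sum_i\langle\nabla^2v_i\,\xi_i,\xi_i\rangle\le0\qquad\text{whenever }\xi_1+\xi_2+\xi_3=0.
\end{equation}

The vectors
\[
 z_1=(x_1,v_1),\qquad z_2=(x_2,v_2),\qquad z_3=(x_3,v_3-\delta)
\]
add up to zero, so their lengths form a triangular triple. By \eqref{eq:T3} there are complex numbers $\zeta_i$ with $|\zeta_i|=\sigma_i(|z_i|)$ and $\zeta_1+\zeta_2+\zeta_3=0$. Apply \eqref{eq:hessian} to $\xi_i=(\operatorname{Re}\zeta_i)e_j$ and to $\xi_i=(\operatorname{Im}\zeta_i)e_j$, and sum over the coordinate vectors $e_j$. This gives
\[
 \sum_iw_i(|z_i|^2)\,\Delta v_i\le0.
\]
Both $v_3$ and $v_3-\delta=-v_1-v_2$ lie in $[-4M,4M]$. By the choice of $L$,
\[
 \sum_iw_i(|x_i|^2+v_i^2)\,\Delta v_i\le L\delta.
\]
Adding the three equations \eqref{eq:flow2}, we find
\[
 \partial_tC\le L\delta-p\cdot(x_1+x_2+x_3)-\delta|p|^2\le L\delta.
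\]
This contradicts \eqref{eq:max}.
\end{proof}

\section{Flattening and proof of the main theorem}\label{sec:proof}

\subsection{The inequality for graphs}

We run the flow for a time of order $\sqrt R$. This is long enough to flatten the graphs, and short enough for the loss of measure at the boundary to vanish as $R\to\infty$.

\begin{proposition}\label{prop:graphs}
If three regular profiles satisfy \eqref{eq:T3} and three data satisfy \eqref{eq:constraint}, then
\[
 \Psi_1(\mathcal M_1(f_1))+\Psi_2(\mathcal M_2(f_2))+\Psi_3(\mathcal M_3(f_3))\le0.
\]
\end{proposition}

\begin{proof}
For each large $R$, solve the three problems on $B_R$ up to time $T=\sqrt R$. By \eqref{eq:energy} there is a time $t_R\le\sqrt R$ at which the functions $u_{i,R}=v_i(t_R,\cdot)$ satisfy
\[
 \sum_i\int_{B_R}k_i(x,u_{i,R})\,|\nabla u_{i,R}|^2\dd x\le\frac{9M}{\sqrt R}.
\]
These functions take values in $[-2M,M]$. On every fixed ball, $k_i(x,u_{i,R})$ is therefore bounded below by a positive constant independent of $R$. Hence $\nabla u_{i,R}\to0$ in $L^2_{\mathrm{loc}}$. By the Poincar\'e inequality and a diagonal argument, along some sequence $R\to\infty$ each $u_{i,R}$ converges almost everywhere to a constant $c_i$.

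For almost every pair $(x_1,x_2)$, the three convergences hold at $x_1$, $x_2$ and $-x_1-x_2$, respectively. Lemma~\ref{lem:comparison} thus gives $c_1+c_2+c_3\le0$.

At time $t_R$, the right-hand side of \eqref{eq:mass} is at most $\sqrt{6M}\,R^{-1/4}$. The integrands on the left are dominated by the integrable function $x\mapsto\int_\R g_i(x,h)\dd h$. Passing to the limit, we obtain $\mathcal M_i(f_i)=\mathcal M_i(c_i)=F_i(c_i)$. So $c_i=\Psi_i(\mathcal M_i(f_i))$, and the proof is complete.
\end{proof}

\subsection{From graphs to Borel sets}

We prove Theorem~\ref{thm:main} in a form that allows three different measures. We will use a consequence of the triangle inequality in the plane:
\begin{equation}\label{eq:pyth}
 (r_i)_{i\le3}\text{ and }(y_i)_{i\le3}\text{ triangular}\quad\Longrightarrow\quad\Bigl(\sqrt{r_i^2+y_i^2}\Bigr)_{i\le3}\text{ triangular}.
\end{equation}

\begin{theorem}\label{thm:three}
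Let $\varphi_1,\varphi_2,\varphi_3$ be profiles, not necessarily regular, and let $a,b>0$. Suppose that $(a\sigma_1(r_1),b\sigma_2(r_2),\sigma_3(r_3))$ is triangular whenever $r_i>0$ and $(ar_1,br_2,r_3)$ is triangular. Then, for all Borel sets $A,B$ of positive measure,
\begin{equation}\label{eq:three}
 \Psi_3(\mu_3(aA+bB))\ge a\,\Psi_1(\mu_1(A))+b\,\Psi_2(\mu_2(B)).
\end{equation}
\end{theorem}

\begin{proof}
The image of $\mu_1$ under $x\mapsto ax$ has profile $\varphi_1(s/a^2)$, scale function $a\sigma_1(r/a)$ and inverse marginal distribution function $a\Psi_1$. Rescaling $\mu_1$ and $\mu_2$ in this way, we may assume that $a=b=1$. We claim that
\begin{equation}\label{eq:symmetric}
 \Psi_1(\mu_1(A_1))+\Psi_2(\mu_2(A_2))+\Psi_3(\mu_3(A_3))\le0
\end{equation}
for all compact sets $A_i\subset\R^n$ of positive measure with $0\notin A_1+A_2+A_3$.

Suppose first that the profiles are regular and satisfy \eqref{eq:T3}. Choose open sets $U_i\supset A_i$ with $0\notin U_1+U_2+U_3$. Given $M$, choose a datum $f_i$ which equals $M$ on $A_i\times[-M,M]$ and $-2M$ outside $U_i\times\R$. If three points of $\R^{n+1}$ add up to zero, then for some $i$ the $i$th point lies outside $U_i\times\R$. So \eqref{eq:constraint} holds. Moreover,
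\[
 \mathcal M_i(f_i)\ge\widetilde\mu_i\bigl(A_i\times[-M,M]^2\bigr)\longrightarrow\mu_i(A_i)\qquad(M\to\infty).
\]
Proposition~\ref{prop:graphs} now gives \eqref{eq:symmetric}.

In general, replace $\varphi_i(s)$ by $\varphi_i(s+\varepsilon)$. The new profiles are regular, with scale functions $\sigma_i(\sqrt{r^2+\varepsilon})$. They satisfy \eqref{eq:T3}, by \eqref{eq:pyth} with $y_i=\sqrt\varepsilon$. As $\varepsilon\downarrow0$ they increase to $\varphi_i$, so the corresponding measures converge to $\mu_i$ in total variation. Each $F_i$ is continuous and strictly increasing, so the inverse marginal distribution functions converge locally uniformly on $(0,1)$. Thus \eqref{eq:symmetric} passes to the limit.

Finally, take compact sets $A_1\subseteq A$ and $A_2\subseteq B$ of positive measure. Let $-A_3$ run through compact sets exhausting the complement of $A_1+A_2$. The measure $\mu_3$ is symmetric and $\Psi_3(1-q)=-\Psi_3(q)$, so \eqref{eq:symmetric} yields \eqref{eq:three} for $A_1$ and $A_2$. Inner regularity gives it for $A$ and $B$.
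\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varphi_1=\varphi_2=\varphi_3=\varphi$ in Theorem~\ref{thm:three}.
\end{proof}

\section{Examples: the additive inequality}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
In case (i), $\sigma$ is nondecreasing and $\sigma(r)/r$ is nonincreasing. If $r_3\le r_1+r_2$, then
\[
 \sigma(r_3)\le\sigma(r_1+r_2)=(r_1+r_2)\frac{\sigma(r_1+r_2)}{r_1+r_2}\le\sigma(r_1)+\sigma(r_2).
\]
Permuting the indices gives $(\mathrm T_{1,1})$. In case (ii), any three values of $\sigma$ form a triangular triple.

In case (iii), the profile is
\[
 \varphi(s)=\mathbb E\bigl[Y^{-n}e^{-s/(2Y^2)}\bigr].
\]
It is smooth and strictly decreasing on $(0,\infty)$, and it is log-convex by H\"older's inequality. Hence $w$ is nondecreasing. The density of $\log|YG|$ is a constant times $e^{nt}\varphi(e^{2t})$. It is also the convolution of the log-concave densities of $\log Y$ and $\log|G|$, so it is log-concave. Therefore
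\[
 -\frac{\dd}{\dd t}\log\varphi(e^{2t})=\frac{e^{2t}}{w(e^{2t})}
\]
is nondecreasing in $t$. This means that $w-sw'\ge0$, and case (i) applies.
\end{proof}

Case (iii) covers $Y^2$ with a gamma, inverse gamma, generalized inverse Gaussian or lognormal law. So \eqref{eq:add} holds for the isotropic Laplace, variance-gamma and generalized hyperbolic laws. Case (ii) covers every density $e^{-V(|x|)}$ with $V$ smooth and $r\le V'(r)\le4r$, whether or not $V$ is convex.

Inequality \eqref{eq:add} describes the laws of all subadditive functions, and in particular constrains the laws of all seminorms.

\begin{corollary}
Let $X$ have a law $\mu$ satisfying \eqref{eq:add}. A real random variable has the same law as $f(X)$ for some subadditive Borel function $f:\R^n\to\R$ if and only if it has the same law as $h(X_1)$ for some nondecreasing subadditive function $h:\R\to\R$.
\end{corollary}

\begin{proof}
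Given $h$, take $f(x)=h(x_1)$. Given $f$, put $h(t)=\inf\{u:\mu\{f\le u\}\ge F(t)\}$. Then $h$ is nondecreasing and $h(X_1)$ has the law of $f(X)$. The set $\{f\le h(s)+h(t)\}$ contains $\{f\le h(s)\}+\{f\le h(t)\}$. By \eqref{eq:add} its measure is at least $F(s+t)$, so $h(s+t)\le h(s)+h(t)$.
\end{proof}

\begin{remark}\label{rem:BMZ}
Assume, as in \cite{BMZ}, that $w'\ge0$, $w-sw'\ge0$ and $w''\ge0$. With $s=r^2$,
\[
 \sigma^3\sigma''=w'(w-sw')+2sww''\ge0.
\]
The function $N(u,r)=u\,\sigma(r/u)$ on $(0,\infty)^2$ is then convex and homogeneous of degree one, hence subadditive. It is also nondecreasing in each variable. So $(N(u_i,r_i))_{i\le3}$ is triangular whenever $(u_i)$ and $(r_i)$ are. Taking $(u_i)=(a,b,1)$ shows that \eqref{eq:T} holds whenever $|a-b|\le1\le a+b$. This applies in particular to the Gaussian and Cauchy profiles.
\end{remark}

\section{Necessary conditions}\label{sec:necessary}

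Let $n\ge2$, and write points of $\R^n$ as $(x_1,u)\in\R\times\R^{n-1}$. For a profile $\varphi$ and $t\ne0$, the conditional mean of $|u|$ given $x_1=t$ is
\[
 m(t)=\frac{\int_{\R^{n-1}}|u|\,\varphi(t^2+|u|^2)\dd u}{\int_{\R^{n-1}}\varphi(t^2+|u|^2)\dd u}.
\]
Both integrals are finite because $\varphi$ is decreasing and $Z_\varphi<\infty$. The following lemma extends the cone test of \cite[Section~5]{BMZ}.

\begin{lemma}\label{lem:cones}
Let $t_1,t_2$ and $t_3=at_1+bt_2$ be nonzero. If three profiles satisfy \eqref{eq:three} for convex sets, then $m_3(t_3)\le am_1(t_1)+bm_2(t_2)$. If they satisfy it for Borel sets, then $(am_1(t_1),bm_2(t_2),m_3(t_3))$ is triangular.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put $K^\pm_t=\{x_1\pm\varepsilon|u|\le t\}$. The set $K_t^+$ is convex. For any profile,
\[
 \frac{\mu(K_t^\pm)-F(t)}{\varepsilon}=\frac1{Z_\varphi}\int_{\R^{n-1}}\frac1\varepsilon\int_t^{t\mp\varepsilon|u|}\varphi(x_1^2+|u|^2)\dd x_1\dd u.
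\]
The inner average is bounded in absolute value by $|u|\varphi(|u|^2)$, which is integrable on $\R^{n-1}$. For $t\ne0$, dominated convergence gives the limit $\mp F'(t)m(t)$ as $\varepsilon\downarrow0$. Hence
\[
 \Psi(\mu(K_t^\pm))=t\mp\varepsilon m(t)+o(\varepsilon).
\]
The triangle inequality in $\R^{n-1}$ gives
\[
 aK_{t_1}^++bK_{t_2}^+\subseteq K_{t_3}^+,\qquad aK_{t_1}^-+bK_{t_2}^+\subseteq K_{t_3}^-,\qquad aK_{t_1}^++bK_{t_2}^-\subseteq K_{t_3}^-.
\]
Apply \eqref{eq:three} and compare the terms of order $\varepsilon$. With $m_i=m_i(t_i)$, the three inclusions yield $m_3\le am_1+bm_2$, $m_3\ge am_1-bm_2$ and $m_3\ge bm_2-am_1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The scale function of $\mu_{\beta,y}$ is $\beta^{-1/2}\sigma(\sqrt{r^2+y^2})$, and the triple $(a|y_1|,b|y_2|,|y_3|)$ is triangular. So (i) implies (ii), by \eqref{eq:pyth} and Theorem~\ref{thm:three}. Statement (iii) is the case $y_1=y_2=0$ of (ii).

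Let $m_{\beta,y}$ be the conditional mean for $\mu_{\beta,y}$. Fix $t\ne0$ and put $s=t^2+y^2$. The function $\psi(u)=\varphi(s+|u|^2)/\varphi(s)$ is strictly decreasing in $|u|$, the function $(1+|u|)\psi(u)$ is integrable on $\R^{n-1}$, and
\[
 \log\psi(u)=-\frac{|u|^2}{2w(s)}+o(|u|^2)\qquad(u\to0).
\]
Laplace's method gives
\begin{equation}\label{eq:laplace}
 \lim_{\beta\to\infty}\sqrt\beta\,m_{\beta,y}(t)=\sigma\Bigl(\sqrt{t^2+y^2}\Bigr)\int_{\R^{n-1}}|u|\dd\gamma_{n-1}(u).
\end{equation}

Assume (ii), and let $(ar_1,br_2,r_3)$ be triangular with $r_i>0$. There are vectors $(t_i,y_i)\in\R^2$ of lengths $r_i$ with $(t_3,y_3)=a(t_1,y_1)+b(t_2,y_2)$. After a rotation, all $t_i$ are nonzero. Apply Lemma~\ref{lem:cones} to the measures $\mu_{\beta,y_i}$ and let $\beta\to\infty$. By \eqref{eq:laplace}, we obtain (i).

If $(ar_1,br_2,r_3)$ is degenerate, we can take all $y_i$ equal to zero, and the same argument uses only (iii).

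Finally, suppose that $\sigma$ is nondecreasing and that \eqref{eq:T} holds for degenerate triples. Let $(ar_1,br_2,r_3)$ be triangular, and put $r_1'=(br_2+r_3)/a\ge r_1$. Then
\[
 a\sigma(r_1)\le a\sigma(r_1')\le b\sigma(r_2)+\sigma(r_3).
\]
The other two inequalities follow in the same way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Here $\varphi(s)=e^{-s^{p/2}}$ and $\sigma(r)=r^q/\sqrt p$, with $q=1-p/2$. For $p<2$, Corollary~\ref{cor:additive}(i) gives sufficiency. For $p=2$, the function $\sigma$ is constant and Theorem~\ref{thm:main} applies.

Conversely, assume \eqref{eq:E}. The measures with profiles $\varphi^\beta$ are dilates of $\mu$, so they satisfy \eqref{eq:E} too. Apply Theorem~\ref{thm:converse} with $r_1=1$, $r_2=\varepsilon$ and $r_3=a+b\varepsilon$. It shows that
\[
 \bigl(a,\ b\varepsilon^q,\ (a+b\varepsilon)^q\bigr)
\]
is triangular for every $\varepsilon>0$. Let $\varepsilon\downarrow0$. If $q<0$, this is impossible. If $q=0$, it says that $(a,b,1)$ is triangular. If $0<q<1$, it gives $a=a^q$, so $a=1$; by symmetry $b=1$.
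\end{proof}

\section{Classification of isotropic stable measures}\label{sec:stable}

For $0<\alpha<2$, the isotropic stable law is the law of $\sqrt{2S}\,G$, where $G\sim\gamma_n$ and $S$ is an independent positive variable with $\mathbb Ee^{-\lambda S}=e^{-\lambda^{\alpha/2}}$. We need two published facts.

The first is a theorem of Simon \cite{Simon}: the logarithm of a positive stable variable of index at most $1/2$ has a log-concave density. It applies to $S$ when $\alpha\le1$.

The second concerns the slabs $P_r=\{|x_1|\le r\}$ and the function $Q(r)=\Psi(\mu(P_r))$. For $\alpha\in(0,2)\setminus\{1\}$, it is shown in \cite[Section~6]{BMZ} that
\begin{equation}\label{eq:Q}
 Q(r)=cr+d\,r^{1-\alpha}+o(r^{1-\alpha})\qquad(r\to\infty),
\end{equation}
where
\[
 c=2^{-1/\alpha},\qquad d=-\frac{c\,\Gamma(2\alpha)}{\alpha\,\Gamma(\alpha)}\cos\frac{\pi\alpha}2.
\]
This follows by inserting the two-term expansion of the stable tail into $1-F(Q(r))=2(1-F(r))$. Note that $d$ has the sign of $\alpha-1$.

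\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\emph{The indices $1$ and $2$.} Sufficiency for Borel sets follows from Remark~\ref{rem:BMZ} and Theorem~\ref{thm:main}. For a convex set $K$ and $t\ge1$, the choice $A=B=K$ and $a=b=t/2$ gives
\begin{equation}\label{eq:dilation}
 \Psi(\mu(tK))\ge t\,\Psi(\mu(K)).
\end{equation}
If $t=a+b\ge1$, apply \eqref{eq:dilation} to the convex set $(a/t)A+(b/t)B$, and then use $(\mathrm E_{a/t,b/t})$. This proves sufficiency for convex sets. The function $m$ has a finite positive limit at $0$. Letting $t_1,t_2\downarrow0$ in Lemma~\ref{lem:cones} proves both necessity statements.

\smallskip
\emph{Sufficiency for $\alpha<1$.} Simon's theorem and Corollary~\ref{cor:additive}(iii) give \eqref{eq:add} for all Borel sets. For convex sets and $a,b\ge1$, it is now enough to prove \eqref{eq:dilation} and to apply \eqref{eq:add} to $aA$ and $bB$.

Let $K$ be convex with $0<\mu(K)<1$, and put $\kappa=\Psi(\mu(K))$. Let $\ell$ be the density of $-\log\sqrt{2S}$; it is positive and log-concave. Set
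\[
 D(u)=\gamma_n(e^uK)-\Phi(e^u\kappa).
\]
Then, for all real $s$,
\[
 \mu(e^sK)-F(e^s\kappa)=\int_\R D(u)\,\ell(u-s)\dd u,
\]
and both sides vanish at $s=0$. By the Gaussian case of \eqref{eq:dilation}, $D(u_0)\ge0$ implies $D(u)\ge0$ for all $u\ge u_0$. Since $\int D\ell=0$, either $D=0$ almost everywhere, or there is a real $u_*$ with $D\le0$ to its left and $D\ge0$ to its right. In the first case \eqref{eq:dilation} is an equality. In the second case, for $s>0$ the ratio $\ell(u-s)/\ell(u)$ is nondecreasing in $u$, so
\[
 \int_\R D(u)\,\ell(u-s)\dd u\ge\frac{\ell(u_*-s)}{\ell(u_*)}\int_\R D(u)\,\ell(u)\dd u=0.
\]
This proves \eqref{eq:dilation}.

\smallskip
\emph{Necessity for $\alpha<1$.} Applied to the slabs $P_r$ and $P_s$, inequality \eqref{eq:E} reads
\begin{equation}\label{eq:slabs}
 Q(ar+bs)-aQ(r)\ge bQ(s).
\end{equation}
Fix $s$ and let $r\to\infty$. By \eqref{eq:Q}, the left-hand side is $d(a^{1-\alpha}-a)r^{1-\alpha}+o(r^{1-\alpha})$. As $d<0$, we must have $a^{1-\alpha}\le a$, that is, $a\ge1$. By symmetry $b\ge1$.

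For Borel sets we may also take $A=\{|x_1|\ge r\}$ and $B=P_s$. For large $r$ we have $aA+bB=\{|x_1|\ge ar-bs\}$, and \eqref{eq:E} reads
\[
 aQ(r)-Q(ar-bs)\ge bQ(s).
\]
The left-hand side is now $-d(a^{1-\alpha}-a)r^{1-\alpha}+o(r^{1-\alpha})$. This forces $a\le1$, and by symmetry $b\le1$.

\smallskip
\emph{The indices $1<\alpha<2$.} Here $d>0$, so \eqref{eq:Q} provides an $s$ with $Q(s)>cs$. It also shows that $Q(r)-cr\to0$. As $r\to\infty$, the left-hand side of \eqref{eq:slabs} therefore tends to $cbs<bQ(s)$. Thus \eqref{eq:E} fails for a pair of slabs, whatever $a$ and $b$ are.
\end{proof}

\begin{remark}
Isotropy cannot simply be dropped. Let $\mu$ be the product of two symmetric stable laws on the line, of index $\alpha<2$, each with density $f$ and distribution function $F$. Let $A$ and $B$ be squares of side $\varepsilon$ centered at $(t,0)$ and $(0,t)$. Since $\Psi(q)\sim-Cq^{-1/\alpha}$ as $q\downarrow0$, letting $\varepsilon\downarrow0$ in \eqref{eq:add} would give
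\[
 (4f(t)^2)^{-1/\alpha}\le2\,(f(0)f(t))^{-1/\alpha}.
\]
This is false for large $t$. We do not know which non-elliptical stable laws, if any, satisfy \eqref{eq:add}.
\end{remark}

\end{document}
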